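\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\ML}{\mathsf{ML}}
\newcommand{\grML}{\mathsf{grML}}
\newcommand{\muML}{\mu\mathsf{ML}}
\newcommand{\mugrML}{\mu\mathsf{grML}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\tp}{\mathsf{tp}}
\newcommand{\f}[1]{\mathsf{#1}}
\newcommand{\Exp}{\textup{\textsc{ExpTime}}}
\newcommand{\TwoExp}{\textup{2-\textsc{ExpTime}}}

\title{Optimal Modal Separators for Fixpoint Formulae}
\author{Claude}
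\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A modal separator of two fixpoint formulae $\varphi,\varphi'$ is a modal formula that holds in all models of $\varphi$ and in no model of $\varphi'$. We determine the worst-case modal depth, DAG-size and size of separators, up to a constant factor in the topmost exponent. For inputs of size $n$, the optimal size is $2^{2^{\Theta(n)}}$ over arbitrary and over binary models, and $2^{2^{2^{\Theta(n)}}}$ over models of outdegree at most $d\geq3$. The lower bounds use a single accessibility relation, and the second one confirms a conjecture of Jung and Ko{\l}odziejski. The optimal depth and DAG-size are one exponential smaller, and a separator in DAG form can be computed within the time bound for deciding its existence. We obtain equally tight results for the graded $\mu$-calculus with grades in binary, where separability is \Exp-complete if the separator may use grades and \TwoExp-complete otherwise. All upper bounds on separators come from one construction: if there is a separator of modal depth $m$, then there is one of depth $m$ and DAG-size $(m+1)\cdot2^{O(n)}$.
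\end{abstract}

\section{Introduction}\label{sec:intro}

A formula $\psi$ \emph{separates} $\varphi$ and $\varphi'$ if $\varphi\models\psi$ and $\psi\models\neg\varphi'$. If $\psi$ belongs to a weaker logic than $\varphi,\varphi'$, it explains their inconsistency in simpler terms, and for $\varphi'=\neg\varphi$ it is a \emph{definition} of $\varphi$ in that logic. One wants to know whether a separator exists, how large it has to be, and how fast it can be found.

We study these questions for inputs from the modal $\mu$-calculus $\muML$ and separators from modal logic $\ML$, and for their extensions $\mugrML$ and $\grML$ by graded modalities. Building on Otto's work on definability~\cite{Otto}, Jung and Ko{\l}odziejski~\cite{JK} classified the existence problem. They showed that $\ML$-separability of $\muML$-formulae is \textsc{PSpace}-complete over words, \Exp-complete over all models and over binary trees, and \TwoExp-complete over $d$-ary trees for $d\geq3$. They also constructed separators in singly, doubly and triply exponential time, respectively. For the logic with one accessibility relation, only the first construction was known to be optimal. The following example shows where large separators come from.

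\begin{exa}\label{ex:parity}
Let $\xi_0=p$ and $\xi_{j+1}=\Diamond\xi_j\wedge\Diamond\neg\xi_j$. At a point with two children, $\xi_{j+1}$ is the exclusive or of the two values of $\xi_j$. On a full binary tree of depth $D$, the formula $\xi_D$ therefore says that an odd number of leaves satisfy $p$. We will see that every modal formula saying this has size at least $2^D$. With fixpoints, the recursion takes constant space, and only the depth at which it stops has to be described. A counter describes an exponential depth. Over ternary trees, two formulae can cooperate to describe a doubly exponential one.\qed
\end{exa}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.6}
\begin{tabular}{c|c|c||c|c|c}
input & separator & models & existence & depth, DAG-size & size\\\hline
$\muML$ & $\ML$ & all, or binary & \Exp~\cite{JK} & $2^{\Theta(n)}$ & $2^{2^{\Theta(n)}}$\\
$\muML$ & $\ML$ & $d$-ary, $d\geq3$ & \TwoExp~\cite{JK} & $2^{2^{\Theta(n)}}$ & $2^{2^{2^{\Theta(n)}}}$\\
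$\mugrML$ & $\grML$ & all & \Exp & $2^{\Theta(n)}$ & $2^{2^{\Theta(n)}}$\\
$\mugrML$ & $\ML$ & all & \TwoExp & $2^{2^{\Theta(n)}}$ & $2^{2^{2^{\Theta(n)}}}$
\end{tabular}
\caption{Optimal separators in the worst case, for separable inputs of total size at most $n$. There is one accessibility relation, $d$ is fixed, and grades are written in binary.}
\label{tab:main}
\end{table}

Our main result gives matching bounds for all these classes of branching models. Besides size, it covers \emph{DAG-size}, the number of distinct subformulae.

\begin{thm}\label{thm:main}
In each line of Table~\ref{tab:main}, separability is complete for the given class, and the worst-case modal depth, DAG-size and size of optimal separators are as stated. The DAG of a separator meeting all three upper bounds can be computed in exponential time in the first and third line, and in doubly exponential time in the other two. The upper bounds also hold if the signature of the separator is prescribed.
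\end{thm}

The first line answers two questions from~\cite{JK}. The doubly exponential lower bound was known for two accessibility relations and open for one. We prove it for one, already for definitions, so $\muML$ is exactly doubly exponentially more succinct than $\ML$. The optimal DAG-size over all models was open too: the known separators had doubly exponential DAG-size there, and singly exponential DAG-size over binary trees.

The second line proves the conjecture of~\cite{JK} that triply exponential size is unavoidable for $d\geq3$. The only fixpoints in our lower bound express reachability, so it also applies to $\f{PDL}$ and $\f{CTL}$. For DAGs, in contrast, the triply exponential construction is not optimal, and we improve it by one exponential.

In the last two lines, the complexity of existence was given in~\cite{JK} for grades in unary. The extension to binary grades was conjectured, and the construction of separators was left open. Our proof also avoids an outdegree bound that is used there and does not hold in general (Remark~\ref{rem:gap}).

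The upper bounds rest on Theorem~\ref{thm:construction}, which says that each level of modal depth costs only $2^{O(n)}$ subformulae. This may be unexpected, because in the presence of grades the strongest modal consequence of a given depth can have non-elementary size~\cite{JKW25}. As a by-product, Craig interpolants over $d$-ary trees can be computed in exponential time whenever they exist, although their existence is \textsc{coNExpTime}-complete for $d\geq3$~\cite{JK}.

Several ingredients come from earlier work. Interpolants of exponential DAG-size are commonly obtained by eliminating pairs of types~\cite{BCV}; see~\cite{CKW} for the known size bounds in modal logic. Sets of types realized in bisimilar points, or \emph{mosaics}, underlie the decision procedures of~\cite{AJMOW,KTWZ}. The construction closest to ours is due to Jung, Ko{\l}odziejski and Wolter~\cite{JKW25}, who also maintain one formula per type. They obtain $\mathcal{ALC}$ interpolants under $\mathcal{ALCQ}$ ontologies of triply exponential size in fourfold exponential time. For one role this is an instance of our last line. Their inductive step lists sets of sets of types. We replace that list by a formula of singly exponential size, using colour coding~\cite{AYZ} and hashing modulo primes~\cite{FKS}.

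As for lower bounds, the operator iterated in Example~\ref{ex:parity} is the contingency operator, whose exponential succinctness is shown in~\cite{DFHI}. We derive the bounds we need from Khrapchenko's theorem~\cite{Khr}. The devices for forcing many bisimilar points and for hiding propositions are adapted from~\cite{JK}. Letting each such point check one position of a long encoding is an idea used in~\cite{AJMOW,JK}. It is applied to a counter in~\cite{JKW26}, which proves a triply exponential lower bound for interpolants using nominals, the universal modality and several relations.

Section~\ref{sec:prelims} fixes notation, and Section~\ref{sec:foundations} presents the general construction. Sections~\ref{sec:binary}, \ref{sec:ternary} and~\ref{sec:graded} prove Theorem~\ref{thm:main} for the first line, the second line and the graded lines of the table. Section~\ref{sec:final} discusses Craig interpolants and open problems.

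\section{Preliminaries}\label{sec:prelims}

Formulae of $\mugrML$ are generated by
\[
\varphi::=\top\mid\bot\mid a\mid x\mid\neg\varphi\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\Diamond_{\geq g}\varphi\mid\mu x.\varphi\mid\nu x.\varphi,
\]
where $a$ is a proposition, $g\geq1$, and every variable $x$ occurs under an even number of negations below its binder. The semantics is the usual one, and $\Diamond_{\geq g}\varphi$ says that at least $g$ children satisfy $\varphi$. We write $\Diamond$ for $\Diamond_{\geq1}$, $\Box$ for $\neg\Diamond\neg$, $\Box^*\varphi$ for $\nu x.(\varphi\wedge\Box x)$, and $\Diamond^*$ for $\neg\Box^*\neg$. The connectives $\to$, $\leftrightarrow$ and $\oplus$ (exclusive or) are abbreviations. The fragment $\muML$ has only the grade $1$, the fragment $\grML$ has no fixpoints, and $\ML$ is their intersection. For $\LL\in\{\ML,\grML\}$ and a finite set $\sigma$ of propositions, $\LL^m_\sigma$ consists of the $\LL$-formulae over $\sigma$ of modal depth at most $m$, and $\LL_\sigma=\bigcup_m\LL^m_\sigma$.

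The \emph{size} $|\varphi|$ is the number of nodes of the syntax tree, where $\Diamond_{\geq g}$ counts as the number of binary digits of $g$. The \emph{height} of $\varphi$ is that of its syntax tree. A formula of DAG-size $s$ has modal depth less than $s$ and at most $2^s$ nodes. Passing to negation normal form, as in~\cite{JK}, changes size and DAG-size by at most a constant factor.

Unravelling preserves all formulae, so our models are trees, and formulae are evaluated at the root. We write $\M_v$ for the subtree of $\M$ at $v$. The \emph{$m$-prefix} of $\M$ is its restriction to the points of depth at most $m$. The class $\TT^d$ of trees of outdegree at most $d$ is defined by $\theta_d=\Box^*\neg\Diamond_{\geq d+1}\top$. A formula \emph{separates $\varphi,\varphi'$ over $\TT^d$} if it separates $\varphi\wedge\theta_d$ and $\varphi'\wedge\theta_d$. Upper bounds for $\mugrML$ over all models thus apply to $\TT^d$, with the input size increased by $O(\log(d+1))$.

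\subsection{Bisimulations}

The \emph{$\sigma$-colour} of a point is the set of propositions from $\sigma$ that it satisfies. Both $\M\sim^0_\sigma\N$ and $\M\cong^0_\sigma\N$ mean that the roots have the same $\sigma$-colour. For $\M\sim^{m+1}_\sigma\N$ we require in addition that every immediate subtree of either tree is $\sim^m_\sigma$-related to an immediate subtree of the other. For $\M\cong^{m+1}_\sigma\N$ we require instead a bijection between the immediate subtrees that respects $\cong^m_\sigma$. Formulae of $\ML^m_\sigma$ are invariant under $\sim^m_\sigma$, and formulae of $\grML^m_\sigma$ under $\cong^m_\sigma$. Following~\cite{JK}, we call $\varphi,\varphi'$ \emph{jointly $R$-consistent} if some model of $\varphi$ is $R$-related to some model of $\varphi'$.

\subsection{Types}\label{sec:types}

Fix closed formulae $\varphi,\varphi'\in\mugrML$ in which no variable is bound twice. Let $n=|\varphi|+|\varphi'|$ and let $\Pi$ be the set of their propositions. Substituting $\bot$ for the propositions outside $\Pi$ turns a separator into a separator. We therefore only consider signatures $\sigma\subseteq\Pi$, and take $\sigma=\Pi$ if none is prescribed.

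For a subformula $\beta$, let $\bar\beta$ be the closed formula obtained by repeatedly replacing free variables with the fixpoint formulae that bind them. Put $\beta_1=\varphi$, $\beta_2=\varphi'$ and $g_1=g_2=1$, and let $\Diamond_{\geq g_3}\beta_3,\Diamond_{\geq g_4}\beta_4,\dots$ list the modal subformulae of $\varphi,\varphi'$. Define
\[
H=\prod_i\{0,\dots,g_i\}\qquad\text{and}\qquad K=|H|\leq2^{n+2}.
\]
Then $H$ is a commutative monoid under coordinatewise addition truncated at $g_i$. Sums of infinite families are defined in the same way. Say that $h$ \emph{absorbs} $z$ if $h+z=h$, that is, if $z_i=0$ whenever $h_i<g_i$. For every family $(z_v)_{v\in V}$ in $H$,
\begin{equation}\label{eq:small}
\sum_{v\in V}z_v=h\iff
\begin{array}{l}
\text{there is $W\subseteq V$ with $|W|<K$ and $\sum_{v\in W}z_v=h$}\\
\text{such that $h$ absorbs $z_v$ for all $v\notin W$.}
\end{array}
\end{equation}
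To find $W$, keep adding terms that strictly increase the partial sum. The converse is immediate. For sets $Z_v\subseteq H$ we put $\sum_vZ_v=\{\sum_vz_v\mid z_v\in Z_v\text{ for all }v\}$, so the empty sum is $\{0\}$. We write $k\cdot Z$ for the sum of $k$ copies of $Z$, and $\langle Z\rangle$ for the set of sums of nonempty families in $Z$. By~\eqref{eq:small}, $\langle Z\rangle=\bigcup_{1\leq k\leq K}k\cdot Z$.

The \emph{type} $\tp(\M)\in H$ has $i$-th coordinate $1$ if $\M\models\bar\beta_i$, and $0$ otherwise. Types compose in the familiar way, also when variables are unguarded.

\begin{lem}\label{lem:delta}
There is a function $\delta$, computable in time polynomial in $n$, such that $\tp(\M)=\delta\big(c,\sum_{v\in V}\tp(\M_v)\big)$ for every tree $\M$ whose root has $\Pi$-colour $c$ and set of children $V$.
\end{lem}

\begin{proof}
Let $u$ be the root and $h=\sum_{v\in V}\tp(\M_v)$. Let $\iota$ assign to each variable $x$ the set of points satisfying $\bar x$. Under $\iota$, every subformula $\beta$ defines the same set as $\bar\beta$. A \emph{variant} is an assignment that agrees with $\iota$ on all points other than $u$. Truth at a point depends only on its subtree. Hence passing to a variant changes neither the truth of subformulae at points other than $u$, nor the truth of $\Diamond_{\geq g_i}\beta_i$ at $u$. The latter holds iff $h_i=g_i$.

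By recursion on $\beta$, we compute its truth value at $u$ under a variant from $c$, $h$ and the values of its free variables at $u$. Only fixpoints need an argument. Let $S$ be the value of $\mu x.\gamma$, the least fixpoint of a monotone map $F$. Outside $u$, the sets $\iota(x)$, $S$ and $F(S\setminus\{u\})$ agree. If $u\in F(S\setminus\{u\})$, then $u\in S$ by monotonicity. Otherwise $S\setminus\{u\}$ is a fixpoint, so $u\notin S$. It thus suffices to evaluate $\gamma$ under the variant in which $x$ is made false at $u$. Dually, for $\nu x.\gamma$ we make $x$ true at $u$. With this procedure we compute the values of $\iota$ at $u$, outermost variables first, and then those of all $\bar\beta_i$.
\end{proof}

Satisfiability in $\mugrML$ is decidable in time exponential in the cardinality of the Fischer--Ladner closure and the number of binary digits of the grades. The algorithms of~\cite{KSV,BLMV} achieve this by testing emptiness of an alternating automaton whose states are the closure elements; see also~\cite{HS}. A type is described by a conjunction of formulae $\bar\beta_i$ and $\neg\bar\beta_i$, whose closure has $O(n)$ elements. So the set $\f{Tp}\subseteq H$ of types of trees is computable in time $2^{n^{O(1)}}$. This fact is needed only for running times.

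\section{Foundations of Separator Construction}\label{sec:foundations}

We keep the notation of Section~\ref{sec:types} and fix $\sigma\subseteq\Pi$ and $\LL\in\{\ML,\grML\}$. Let $\approx^m$ stand for $\sim^m_\sigma$ if $\LL=\ML$, and for $\cong^m_\sigma$ if $\LL=\grML$. If $\varphi,\varphi'$ are jointly $\approx^m$-consistent, then they have no $\LL^m_\sigma$-separator. We prove an efficient converse.

\begin{thm}\label{thm:construction}
For every $m$ one can compute, in time $(m+1)^{O(1)}\cdot2^{n^{O(1)}}$, the DAG of a formula $\psi_m\in\LL^m_\sigma$ of DAG-size $(m+1)\cdot2^{O(n)}$ and size $2^{O((m+1)n^2)}$ such that the following are equivalent:
\begin{enumerate}
\item $\psi_m$ separates $\varphi,\varphi'$;
\item $\varphi,\varphi'$ are $\LL^m_\sigma$-separable;
\item $\varphi,\varphi'$ are not jointly $\approx^m$-consistent.
\end{enumerate}
\end{thm}

The plan is to assign to each tree a set of types, its \emph{profile}, which contains the true type and whose members cannot be told apart at depth $m$. We then define profiles by small formulae.

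\subsection{Profiles}

For $c\subseteq\sigma$ and $Z\subseteq H$, let
\[
\Delta(c,Z)=\{\delta(c',h)\mid c'\subseteq\Pi,\ c'\cap\sigma=c,\ h\in Z\}.
\]
If the root of $\M$ has $\sigma$-colour $c$ and set of children $V$, we put
\begin{align*}
P_0(\M)&=\{\tp(\N)\mid\N\approx^0\M\}=\Delta\big(c,\langle\f{Tp}\rangle\cup\{0\}\big),\\
P_{m+1}(\M)&=
\begin{cases}
\Delta\big(c,\sum_{v\in V}P_m(\M_v)\big)&\text{if }\LL=\grML,\\
\Delta\big(c,\sum_{Z\in\mathcal Z}Z\big)\text{ with }\mathcal Z=\{\langle P_m(\M_v)\rangle\mid v\in V\}&\text{if }\LL=\ML.
\end{cases}
\end{align*}
In the second case, each $Z$ is counted once, however many children give rise to it. By induction, $\M\approx^m\N$ implies $P_m(\M)=P_m(\N)$. Call a nonempty set $X$ of types \emph{$m$-consistent} if there are pairwise $\approx^m$-related trees $\N_t$, $t\in X$, with $\tp(\N_t)=t$.

\begin{lem}\label{lem:glue}
Let $(Y_j)_{j\in J}$ be $m$-consistent sets and $c\subseteq\sigma$. Then $\Delta(c,\sum_jY_j)$ is $(m+1)$-consistent. If $\LL=\ML$, then so is $\Delta(c,\sum_j\langle Y_j\rangle)$.
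\end{lem}

\begin{proof}
Fix witnesses $\N_{j,y}$, $y\in Y_j$, for each $j$. An element of the first set has the form $\delta(c',\sum_jy_j)$ with $c'\cap\sigma=c$ and $y_j\in Y_j$. By Lemma~\ref{lem:delta}, it is the type of the tree with root colour $c'$ and immediate subtrees $\N_{j,y_j}$, $j\in J$. Any two such trees are $\approx^{m+1}$-related, by matching subtrees with the same index. For the second set, attach for each $j$ a suitable nonempty family of copies of trees $\N_{j,y}$. The $\sim^m_\sigma$-classes that occur among the immediate subtrees do not depend on the chosen families.
\end{proof}

\begin{lem}\label{lem:profile}
The set $P_m(\M)$ contains $\tp(\M)$ and is $m$-consistent.
\end{lem}

\begin{proof}
Both claims are clear for $m=0$. In the inductive step, the first follows from Lemma~\ref{lem:delta}. For $\LL=\ML$, group the children by $Z=\langle P_m(\M_v)\rangle$ and note that the types in each group sum to an element of $Z$. The second follows from Lemma~\ref{lem:glue}, where for $\LL=\ML$ we pick one child from each group.
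\end{proof}

\subsection{Defining Sums over Children}

There may be doubly exponentially many profiles, so we cannot afford to ask, for each of them, whether it occurs at a child. This subsection shows how to avoid that.

For a finite commutative monoid $G$, a \emph{$G$-family} is a tuple $A=(A_g)_{g\in G}$ of formulae. Its \emph{value} at a point $v$ is the set $A(v)=\{g\mid v\models A_g\}$. Given $A$ and $B$, the formulae $\bigvee_{g'+g''=g}(A_{g'}\wedge B_{g''})$ form a family with value $A(v)+B(v)$. With balanced bracketing, a sum of $\ell$ families takes $O(\ell|G|^2)$ new subformulae and adds $O(\log\ell\cdot\log|G|)$ to the height.

Call a construction \emph{cheap} if it takes time $K^{O(1)}$, adds $K^{O(1)}$ subformulae, and adds $O(\log^2K)$ to the height. Conjunctions and disjunctions of $K^{O(1)}$ formulae are cheap. So are sums of $K^{O(1)}$ families over a monoid with $K^{O(1)}$ elements and a given addition table. In particular, it is cheap to pass from an $H$-family with value $Z$ to one with value $\langle Z\rangle$, and to say that at least $k\leq K$ out of $K^{O(1)}$ formulae hold. Performing $K^{O(1)}$ cheap constructions side by side, or a constant number in sequence, is again cheap.

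\begin{prop}\label{prop:step}
From an $H$-family $S$ of $\grML^m_\sigma$-formulae one can cheaply construct $H$-families $A,A'$ of $\grML^{m+1}_\sigma$-formulae such that, at every point $u$ with set of children $V$,
\[
A(u)=\sum_{v\in V}S(v)\qquad\text{and}\qquad A'(u)=\sum_{Z\in\{S(v)\mid v\in V\}}Z.
\]
All new grades are at most $K$ in $A$, and equal to $1$ in $A'$.
\end{prop}

We begin with hashing. Enumerate $H$ as $z^0,\dots,z^{K-1}$ and encode $Z\subseteq H$ by $\#Z=\sum_{z^i\in Z}2^i$. Let $\mathbb P$ consist of the first $K^5$ primes, all of which are at most $K^{O(1)}$. Then:
\begin{equation}\label{eq:hash}
\text{for any at most $K^2$ subsets of $H$, some map $Z\mapsto\#Z\bmod q$, $q\in\mathbb P$, is injective on them.}
\end{equation}
Indeed, the product of the pairwise distances of their codes is a positive integer below $2^{K^5}$, so it has fewer than $K^5$ prime divisors. For $q\in\mathbb P$ and $y<q$, summation in $\mathbb Z_q$ cheaply yields a Boolean combination $\f{hash}_{q,y}$ of the $S_z$ that holds at $v$ iff $\#S(v)\equiv y\pmod q$. The children of $u$ satisfying it form the \emph{bucket} $(q,y)$.

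Now fix $h\in H$. A child $v$ is \emph{needed} if $h$ absorbs no element of $S(v)$. This is expressed by $\f{need}=\bigwedge_{h+z=h}\neg S_z$. An element $z\in H$ is \emph{frequent} if at least $K$ children satisfy $S_z$. Let $F$ be the submonoid of $H$ generated by the frequent elements. A \emph{guard} is one of the formulae $\bot$, $\f{need}$, and $S_z$ for $z\in H$. A subset $U$ of a bucket is \emph{admissible} if
\begin{itemize}
\item for some guard, $U$ is the set of all children in the bucket that satisfy it;
\item $|U|<K$, and $S(v)$ is the same for all $v\in U$; and
\item $U$ contains all needed children in the bucket.
\end{itemize}
Let $B_{q,y}$ be the union of the sets $\sum_{v\in U}S(v)$ over all admissible subsets $U$ of the bucket $(q,y)$.

\begin{clm}\label{clm:sum}
We have $h\in\sum_{v\in V}S(v)$ iff $h\in F+\sum_{y<q}B_{q,y}$ for some $q\in\mathbb P$.
\end{clm}

\begin{proof}
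For ``$\Rightarrow$'', let $h=\sum_vz_v$ with $z_v\in S(v)$. By~\eqref{eq:small}, fewer than $K$ children are needed. Call $v$ \emph{special} if it is needed or $S(v)$ contains an element that is not frequent. There are at most $(K-1)+K(K-1)<K^2$ special children. By~\eqref{eq:hash}, we can choose $q$ so that special children in the same bucket have the same value of $S$.

Let $U_y$ be the set of special children in the bucket $(q,y)$. If it is empty, it is selected by the guard $\bot$. If its members are needed, it is selected by $\f{need}$. Otherwise, their common value contains some $z$ that is not frequent, and $U_y$ is selected by $S_z$. In each case $|U_y|<K$, so $U_y$ is admissible and $\sum_{v\in U_y}z_v\in B_{q,y}$. The terms $z_v$ of all other children are frequent, and their sum lies in $F$ by~\eqref{eq:small}.

For ``$\Leftarrow$'', let $U$ be the union of the admissible sets that witness the assumption, one from each bucket. Then $U$ contains all needed children, and $h$ is a sum of terms $z_v\in S(v)$, $v\in U$, and of finitely many frequent terms. By~\eqref{eq:small}, we can keep fewer than $K$ of these terms so that they sum to $h$ and $h$ absorbs the rest. In particular, the terms of needed children are kept. Assign each kept term $z_v$ to its child $v$. Then assign each kept frequent term $z$ to a child that satisfies $S_z$ and has not been used yet. Such a child exists, since fewer than $K$ are in use at any time. The remaining children $v$ are not needed, so each can be assigned an element of $S(v)$ that $h$ absorbs. By~\eqref{eq:small}, the assigned elements sum to $h$.
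\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We let $A_h$ express the criterion of Claim~\ref{clm:sum}. The family $(\Diamond_{\geq K}S_z)_z$ defines the set $Z$ of frequent elements, and $F=\langle Z\rangle\cup\{0\}$. For a guard $\gamma$ and a bucket $(q,y)$, put $\gamma'=\gamma\wedge\f{hash}_{q,y}$. Reading $\Diamond_{\geq0}\gamma'$ as $\top$, the guard selects an admissible set with $k<K$ elements iff
\[
\Diamond_{\geq k}\gamma'\wedge\neg\Diamond_{\geq k+1}\gamma'\wedge\Box\big((\f{need}\wedge\f{hash}_{q,y})\to\gamma\big)\wedge\bigwedge_{z\in H}\big(\Box(\gamma'\to S_z)\vee\Box(\gamma'\to\neg S_z)\big).
\]
In that case, the sum of $S(v)$ over this set is defined by the $k$-fold sum of the family $(\Diamond(\gamma'\wedge S_z))_z$. A disjunction over $\gamma$ and $k$ gives a family defining $B_{q,y}$. We add these families, for $y<q$, to the one for $F$, take the component $h$, and form the disjunction over $q\in\mathbb P$. This is $A_h$, and doing all this for every $h$ is cheap.

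Each $A_h$ is a Boolean combination of formulae $\Diamond_{\geq k}\beta$, where $k\leq K$ and $\beta$ is a Boolean combination of the $S_z$. Obtain $A'_h$ by replacing each of these formulae with
\[
\bigvee_{q\in\mathbb P}\text{``at least $k$ of the formulae $\Diamond(\beta\wedge\f{hash}_{q,y})$, $y<q$, hold''}.
\]
This is cheap. By~\eqref{eq:hash}, the new formula says that $S$ takes at least $k$ distinct values on the children satisfying $\beta$. Hence $A'_h$ holds at $u$ iff $A_h$ holds there after deleting all but one child for each value of $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}

We construct $H$-families $\pi^m$ of $\LL^m_\sigma$-formulae whose value at the root of any tree $\M$ is $P_m(\M)$. Identify $c\subseteq\sigma$ with the conjunction of literals that describes it. Let $\pi^0_t$ be the disjunction of all $c$ with $t\in\Delta(c,\langle\f{Tp}\rangle\cup\{0\})$. For $\LL=\grML$, apply Proposition~\ref{prop:step} to $S=\pi^m$ and put
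\[
\pi^{m+1}_t=\bigvee\{c\wedge A_h\mid c\subseteq\sigma,\ h\in H,\ t\in\Delta(c,\{h\})\}.
\]
For $\LL=\ML$, apply it to the family $S$ with $S(v)=\langle\pi^m(v)\rangle$, and use $A'_h$ in place of $A_h$. Finally, let $\psi_m$ be the disjunction of all $\pi^m_t$ with $t_1=1$.

Each level adds $2^{O(n)}$ subformulae and $O(n^2)$ to the height, and all grades have $O(n)$ digits. This gives the bounds on DAG-size, size and time. The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. For (3)$\Rightarrow$(1), Lemma~\ref{lem:profile} gives $\varphi\models\psi_m$. Suppose that $\M\models\varphi'\wedge\psi_m$. Then $P_m(\M)$ contains a type $t$ with $t_1=1$, and it contains $t'=\tp(\M)$ with $t'_2=1$. Since $P_m(\M)$ is $m$-consistent, $\varphi,\varphi'$ are jointly $\approx^m$-consistent, contradicting~(3).\qed

\subsection{Bounding the Modal Depth}

\begin{prop}\label{prop:depth}
Let $\varphi,\varphi'\in\mugrML$.
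\begin{enumerate}
\item If they have a $\grML_\sigma$-separator, then they have one of modal depth at most $K^2$. Existence is decidable in exponential time.
\item If they have an $\ML_\sigma$-separator, then they have one of modal depth at most $2^K$. Existence is decidable in time $2^{2^{O(n)}}$.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), let $R_m=\{(\tp(\M),\tp(\N))\mid\M\cong^m_\sigma\N\}$. By Lemma~\ref{lem:delta}, $R_{m+1}$ is the union of the sets $\Delta(c,\{h\})\times\Delta(c,\{h'\})$, where $c\subseteq\sigma$ and $(h,h')$ ranges over the submonoid of $H\times H$ generated by $R_m$. Here infinite sums reduce to finite ones as in~\eqref{eq:small}. Thus $R_{m+1}$ is a function of $R_m$, computable in time $2^{O(n)}$, and $R_0$ is computable from $\f{Tp}$. The sequence is decreasing, so it is constant from $m=K^2$ on. By Theorem~\ref{thm:construction}, a $\grML^m_\sigma$-separator exists iff $R_m$ contains no pair $(t,t')$ with $t_1=t'_2=1$.

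For (2), take $\LL=\ML$ and let $\mathcal C_m$ be the collection of $m$-consistent sets. A nonempty set $X$ belongs to $\mathcal C_{m+1}$ iff
\[
X\subseteq\Delta\big(c,\langle Y_1\rangle+\dots+\langle Y_\ell\rangle\big)\quad\text{for some $c\subseteq\sigma$, $\ell\geq0$ and $Y_1,\dots,Y_\ell\in\mathcal C_m$.}
\]
The ``if'' direction is Lemma~\ref{lem:glue}. Conversely, trees witnessing $X\in\mathcal C_{m+1}$ share the same profile $P_{m+1}$. By Lemma~\ref{lem:profile}, this profile contains $X$ and has the displayed form. The sums in question form a submonoid of the powerset of $H$, so $\mathcal C_{m+1}$ is computable from $\mathcal C_m$ in time $2^{O(K+n)}$. Again $\mathcal C_0$ is computable from $\f{Tp}$ and the sequence is decreasing, so it is constant from $m=2^K$ on. By Theorem~\ref{thm:construction}, an $\ML^m_\sigma$-separator exists iff no member of $\mathcal C_m$ contains types $t,t'$ with $t_1=t'_2=1$.
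\end{proof}

\section{Unrestricted and Binary Case}\label{sec:binary}

We now prove the first line of Table~\ref{tab:main}. The upper bound also covers definitions over trees of any fixed outdegree.

\begin{thm}\label{thm:upper-binary}
Let $\varphi,\varphi'\in\muML$ be $\ML_\sigma$-separable over all models or over $\TT^2$. Then the DAG of an $\ML_\sigma$-separator over that class, of DAG-size $2^{O(n)}$ and size $2^{2^{O(n)}}$, can be computed in exponential time. The same holds for $\ML_\sigma$-definitions of $\mugrML$-formulae, over all models and over every $\TT^d$.
\end{thm}

\begin{proof}
Over $\TT^d$, we take $K$ for the formulae $\varphi\wedge\theta_d,\varphi'\wedge\theta_d$. Let $m=K^2$. An $\ML_\sigma$-separator is a $\grML_\sigma$-separator, so by Proposition~\ref{prop:depth}(1) no models of $\varphi$ and $\varphi'$ in the class are $\cong^m_\sigma$-related. By Theorem~\ref{thm:construction}, it suffices to show the same for $\sim^m_\sigma$. Suppose that $\M\models\varphi$, $\M'\models\varphi'$ and $\M\sim^m_\sigma\M'$.

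For the first claim we duplicate subtrees, as in~\cite{Otto,JK}. Over all models, recursively replace each child by $\kappa$ copies, for an infinite cardinal $\kappa$ at least as large as both trees. Over $\TT^2$, recursively duplicate each child that has no sibling. This preserves $\muML$-formulae. In the new trees, if two points are $\sim^{j+1}_\sigma$-related, then every $\sim^j_\sigma$-class occurs equally often among their children. By induction, $\sim^j_\sigma$ implies $\cong^j_\sigma$ for these trees, a contradiction.

For definitions, $\varphi'=\neg\varphi$. Every tree is $\cong^m_\sigma$-related to its $m$-prefix, so the $m$-prefixes of $\M$ and $\M'$ satisfy $\varphi$ and $\neg\varphi$, respectively. These prefixes are $\sim^\ell_\sigma$-related for all $\ell$, which contradicts definability.
\end{proof}

\begin{thm}\label{thm:lower-binary}
For every $k\geq1$ there is $\varphi_k\in\muML$ of size $O(k)$ that is $\ML$-definable over all models, such that every $\grML$-formula equivalent to $\varphi_k$ over $\TT^2$ has modal depth at least $2^k-1$ and size at least $2^{2^k-1}$.
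\end{thm}

Khrapchenko's theorem~\cite{Khr} states that every propositional formula over $\wedge,\vee,\neg$ that computes the parity of $N$ variables contains at least $N^2$ occurrences of variables. We use it in the following form.

\begin{lem}\label{lem:parity}
Let $v_1,\dots,v_N$ be distinct points of depth $\ell$ in a finitely branching tree. For $x\in\{0,1\}^N$, let $\M_x$ be this tree with $p$ made true at $v_i$ iff $x_i=1$. Suppose that $\M_x\models\psi$ iff $x$ has odd parity, where $\psi\in\ML$, or $\psi\in\grML$ and the tree is binary. Then $\psi$ has modal depth at least $\ell$ and size at least $N$.
\end{lem}

\begin{proof}
A formula of modal depth below $\ell$ does not depend on $x$. For the size, expand $\psi$ from the root into a propositional formula in $x$. At a point $v$, the formula $\Diamond\beta$ becomes the disjunction of the expansions of $\beta$ at the children of $v$. In a binary tree, $\Diamond_{\geq g}\beta$ with $g\geq2$ becomes their conjunction or $\bot$. The proposition $p$ at $v_i$ becomes $x_i$. All other atoms become constants, which can be eliminated.

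Each occurrence of a subformula is expanded at most once at each point. Hence each occurrence of $p$ in $\psi$ yields at most $N$ occurrences of variables. By Khrapchenko's theorem, $N\cdot|\psi|\geq N^2$.
\end{proof}

The next definitions are shared with Section~\ref{sec:ternary}. Write $\Diamond_a\xi=\Diamond(a\wedge\xi)$ and $\Box_a\xi=\Box(a\to\xi)$. An \emph{$a$-path} of length $j$ is a path $v_0,\dots,v_j$ in which $v_1,\dots,v_j$ satisfy $a$. Let
\begin{align*}
\f{pass}(\xi,\zeta)&=(\xi\to\Box_a\zeta)\wedge(\neg\xi\to\Box_a\neg\zeta),\\
\f{inc}&=e_0\wedge\bigwedge_{j<k}\big((e_{j+1}\leftrightarrow(e_j\wedge c_j))\wedge\f{pass}(c_j\oplus e_j,c_j)\big).
\end{align*}
The \emph{counter} at a point is the number with bits $c_0,\dots,c_{k-1}$, least significant first. The formula $\f{inc}$ has size $O(k)$. Where it holds, the counter increases by one modulo $2^k$ towards every $a$-child, and $e_k$ is true iff the counter is $2^k-1$.

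For a propositional formula $s$, the \emph{stop condition}, let
\[
X(\xi,\zeta)=(s\wedge p)\vee(\neg s\wedge\Diamond_a\xi\wedge\Diamond_a\zeta),\qquad\f{par}_0=p,\qquad\f{par}_{j+1}=X(\f{par}_j,\neg\f{par}_j).
\]
A point is \emph{$j$-stopping} if every $a$-path of length $j$ starting in it contains a point satisfying $s$. This property is expressible with modal depth $j$. A $0$-stopping point satisfies $s$. If a $(j+1)$-stopping point does not satisfy $s$, then its $a$-children are $j$-stopping.

\begin{proof}[Proof of Theorem~\ref{thm:lower-binary}]
Take $s=e_k$ and $D=2^k-1$. Define $\varphi_k=\f{cnt}\wedge\f{odd}$, where
\begin{align*}
\f{cnt}&=\nu z.\big(\f{inc}\wedge(s\vee\Box_az)\big),\\
\f{odd}&=\mu x.X\big(x,\mu y.Y(x,y)\big),\\
Y(\xi,\zeta)&=(s\wedge\neg p)\vee\big(\neg s\wedge(\Box_a\xi\vee\Box_a\zeta)\big).
\end{align*}
With $\f{even}=\mu y.Y(\f{odd},y)$, unfolding gives $\f{odd}\equiv X(\f{odd},\f{even})$ and $\f{even}\equiv Y(\f{odd},\f{even})$. Moreover, $Y(\xi,\neg\xi)\equiv\neg X(\xi,\neg\xi)$. By induction on $j$, at $j$-stopping points $\f{odd}$ agrees with $\f{par}_j$ and $\f{even}$ agrees with $\neg\f{par}_j$.

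Let $\f{cnt}_0=\f{inc}\wedge s$ and $\f{cnt}_{j+1}=\f{inc}\wedge(s\vee\Box_a\f{cnt}_j)$. By induction on $j$, a point satisfying $\f{cnt}_j$ is $j$-stopping and satisfies $\f{cnt}$. Likewise, $\f{cnt}$ implies $\f{cnt}_j$ at points whose counter is at least $D-j$. Hence $\varphi_k$ is equivalent to the modal formula $\f{cnt}_D\wedge\f{par}_D$.

Take the full binary tree of depth $D$ in which $a$ holds everywhere, the counter equals the depth, and the $e_j$ are set as $\f{inc}$ requires. It satisfies $\varphi_k$ iff an odd number of its $2^D$ leaves satisfy $p$. Now apply Lemma~\ref{lem:parity}.
\end{proof}

\section{Ternary and Higher Outdegree}\label{sec:ternary}

The upper bound in the second line of Table~\ref{tab:main} follows by applying Theorem~\ref{thm:construction} to $\varphi\wedge\theta_d$ and $\varphi'\wedge\theta_d$, with $m=2^K$ from Proposition~\ref{prop:depth}(2).

\begin{thm}\label{thm:upper-ternary}
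If $\varphi,\varphi'\in\muML$ are $\ML_\sigma$-separable over $\TT^d$, then the DAG of an $\ML_\sigma$-separator over $\TT^d$ can be computed in time $2^{2^{O(n)}}$. This separator has size $2^{2^{2^{O(n)}}}$.
\end{thm}

The rest of the section proves the matching lower bound.

\begin{thm}\label{thm:lower-ternary}
Fix $d\geq3$. For every $k\geq1$ there are $\varphi,\varphi'\in\muML$ of size $O(k)$ that are $\ML$-separable over $\TT^d$, such that every $\ML$-separator over $\TT^d$ has modal depth at least $2^{2^k}$ and size at least $2^{2^{2^k}}$. The formulae use fixpoints only in the form of $\Box^*$ and $\Diamond^*$.
\end{thm}

\subsection{The Formulae}

A model of $\varphi$ will have $2^k$ points at depth $k$, all of which a bisimulation has to match with a single point in a model of $\varphi'$. Below these points runs a \emph{long counter} with $2^k$ bits, and the $i$-th point checks only bit $i$. The formulae disagree on the parity computed down to the place where the long counter is maximal.

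We use $a,p,c_j,e_j$ as before. The propositions $r$ and $u$ hold the bits and the carries of the long counter. Put
\[
s=e_k\wedge u\wedge r\qquad\text{and}\qquad D=2^k\cdot2^{2^k}-1.
\]
Further propositions $b_0,\dots,b_{k-1},z,o$ and $f_1,\dots,f_{d-1}$ occur only under $\Diamond^*$, so that they can be moved beyond the reach of any given modal formula. For a proposition $q$, write $\hat q=\Diamond(\neg a\wedge\Diamond^*q)$. Let $\f{G}\xi=\Box^*(a\to\xi)$, and define
\begin{align*}
\f{here}&=\bigwedge_{j<k}(c_j\leftrightarrow\hat b_j),\\
\f{carry}&=\f{pass}\big(e_k\vee(u\wedge r),\,u\big),\\
\f{bit}&=\big(\f{here}\to(\hat z\leftrightarrow(r\oplus u))\big)\wedge\f{pass}\big(\hat z,\,(\f{here}\wedge r)\vee(\neg\f{here}\wedge\hat z)\big),\\
\f{eval}&=\hat o\leftrightarrow X(\hat o,\neg\hat o),\\
\eta_i&=\Diamond^*f_i\wedge\bigwedge_{1\leq j<i}\neg\Diamond^*f_j\qquad(1\leq i<d).
\end{align*}
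The $\eta_i$ are pairwise inconsistent. Finally, let $\varphi=\alpha_0$ and $\varphi'=\alpha'_0$, where for $j<k$
\begin{align*}
\alpha_j&=\Diamond_a\f{G}\hat b_j\wedge\Diamond_a\f{G}\neg\hat b_j\wedge\Box_a\alpha_{j+1},&
\alpha_k&=\hat o\wedge u\wedge\bigwedge_{j<k}\neg c_j\wedge\f{G}(\f{inc}\wedge\f{carry}\wedge\f{bit}\wedge\f{eval}),\\
\alpha'_j&=\Diamond_a\alpha'_{j+1}\wedge\bigwedge_{1\leq i<d}\Diamond(\neg a\wedge\eta_i),&
\alpha'_k&=\neg\hat o\wedge\f{G}\,\f{eval}.
\end{align*}
For fixed $d$, both formulae have size $O(k)$. As before, $\Pi$ is the set of their propositions.

\subsection{Existence of a Separator}

By Theorem~\ref{thm:construction}, it suffices to derive a contradiction from trees $\M,\M'\in\TT^d$ with $\M\models\varphi$, $\M'\models\varphi'$ and $\M\sim^{k+D}_\Pi\M'$.

A point satisfying $\alpha'_j$ with $j<k$ has $d-1$ distinct children satisfying $\neg a$. It therefore has exactly one $a$-child, which satisfies $\alpha'_{j+1}$. So $\M'$ has a unique $a$-path of length $k$ from the root, and its endpoint $w'$ satisfies $\alpha'_k$.

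In $\M$, for each $i<2^k$, follow the $a$-children provided by $\alpha_0,\dots,\alpha_{k-1}$ according to the bits of $i$. We reach a point $w_i$ satisfying $\alpha_k$ such that $\hat b_0,\dots,\hat b_{k-1}$ encode $i$ at every $a$-point of its subtree. The path to $w_i$ can only be matched by the path to $w'$. Hence
\begin{equation}\label{eq:linked}
\M_{w_i}\sim^D_\Pi\M'_{w'}\qquad\text{for all }i<2^k.
\end{equation}

\begin{clm}\label{clm:stop}
The point $w'$ is $D$-stopping.
\end{clm}

\begin{proof}
Take an $a$-path of length $D$ from $w'$. By~\eqref{eq:linked}, its sequence of $\Pi$-colours also occurs on an $a$-path from each $w_i$. Cut this sequence into $2^{2^k}$ blocks, each with positions $0,\dots,2^k-1$. By $\alpha_k$ and $\f{inc}$, the counter always equals the position in the block. By $\alpha_k$ and $\f{carry}$, the proposition $u$ holds at a position iff $r$ holds at all earlier positions of the same block.

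On the path from $w_i$, the formula $\f{here}$ holds exactly at position $i$ of each block. There, $\f{bit}$ sets $\hat z$ to $r\oplus u$. It passes this value on until position $i$ of the next block, and requires $r$ to have this value there. This relation between consecutive blocks depends only on the colours, so our sequence satisfies it for all $i$ at once.

Read the values of $r$ in a block as a number, least significant bit first. We have shown that this number increases by one modulo $2^{2^k}$ from each block to the next. So in some block $r$ holds everywhere, and the last point of that block satisfies $s$.
\end{proof}

By~\eqref{eq:linked} and Claim~\ref{clm:stop}, $w_0$ is $D$-stopping too. Induction on $j$ shows that $\hat o$ agrees with $\f{par}_j$ at every $j$-stopping $a$-point that satisfies $\f{G}\,\f{eval}$. Thus $w_0$ satisfies $\f{par}_D$ and $w'$ does not. Since $\f{par}_D\in\ML^D_\Pi$, this contradicts~\eqref{eq:linked}.

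\subsection{Size of Separators}

For $x\in\{0,1\}^{2^D}$ we define a tree $\M_x\in\TT^3$. Its points satisfying $a$ form the \emph{skeleton}: a path of length $k$ from the root, whose endpoint is the root of a full binary tree of depth $D$. Each skeleton point has one further child, which starts an infinite path with no true propositions, called a \emph{tail}. At a skeleton point of depth $k+\ell$, where $\ell=t\cdot2^k+i$ with $t\geq0$ and $0\leq i<2^k$:
\begin{itemize}
\item the counter is $i$, and the $e_j$ are set as $\f{inc}$ requires;
\item $r$ holds iff bit $i$ of $t$ is $1$, and $u$ holds iff bits $0,\dots,i-1$ of $t$ are all $1$.
\end{itemize}
The values of $p$ at the $2^D$ skeleton points of depth $k+D$ are given by $x$. No other propositions are true. Note that $s$ holds exactly at these $2^D$ points.

\begin{clm}\label{clm:test}
For every $m$, the tree $\M_x$ is $\sim^m_\Pi$-related to a model of $\varphi$ in $\TT^d$ if $x$ has odd parity, and to a model of $\varphi'$ in $\TT^d$ otherwise.
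\end{clm}

\begin{proof}
We first duplicate subtrees, which preserves bisimilarity. We then add propositions to tails at depths greater than $m$, which preserves $\sim^m_\Pi$. At a skeleton point, $\hat q$ holds iff $q$ occurs in one of its own tails. So we can choose the values of $\hat b_j,\hat z,\hat o$ freely and independently at all skeleton points. In both cases, at skeleton points of depth at least $k$, let $\hat o$ be true iff the subtree contains an odd number of points satisfying $p$. Then $\f{eval}$ holds at these points, and $\hat o$ holds at depth $k$ iff $x$ has odd parity.

Suppose that the parity is even. Give each skeleton point of depth below $k$ exactly $d-1$ tails, and put $f_i$ into the $i$-th one. The result is in $\TT^d$ and satisfies $\varphi'$.

Suppose that the parity is odd. By duplication, turn the initial path into a full binary tree of depth $k$, with one tail at each point. The result is ternary. For each skeleton point of depth $j<k$, make $\hat b_j$ true throughout the skeleton of one $a$-child's subtree, and false throughout the other. Consider the subtree at depth $k$ in which the $\hat b_j$ encode $i$. At its skeleton points of depth $k+\ell$, let $\hat z$ be bit $i$ of $\lfloor\ell'/2^k\rfloor$, where $\ell'$ is the least number greater than $\ell$ with $\ell'\equiv i\pmod{2^k}$.

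Where $\f{here}$ holds, $\ell'=\ell+2^k$, and this bit equals $r\oplus u$. At an $a$-child of any of these skeleton points, either $\f{here}$ holds and $\ell'=\ell+1$, or $\f{here}$ fails and $\ell'$ is unchanged. This verifies both conjuncts of $\f{bit}$. The formulae $\f{inc}$ and $\f{carry}$ and the initial conditions in $\alpha_k$ hold by construction. So the tree satisfies $\varphi$.
\end{proof}

Let $\psi$ be an $\ML$-separator over $\TT^d$, without loss of generality over $\Pi$. Apply Claim~\ref{clm:test} with $m$ the modal depth of $\psi$. It shows that $\M_x\models\psi$ iff $x$ has odd parity. By Lemma~\ref{lem:parity}, $\psi$ has modal depth at least $k+D$ and size at least $2^D$. As $D\geq2^{2^k}$, Theorem~\ref{thm:lower-ternary} follows.\qed

\section{Graded Modalities}\label{sec:graded}

Section~\ref{sec:foundations} already allows grades in binary, so the last two lines of Table~\ref{tab:main} need no further construction.

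\begin{thm}\label{thm:graded}
For $\mugrML$-formulae with grades in binary, over all models:
\begin{enumerate}
\item $\grML$-separability is \Exp-complete. In the worst case, optimal separators have modal depth and DAG-size $2^{\Theta(n)}$ and size $2^{2^{\Theta(n)}}$.
\item $\ML$-separability is \TwoExp-complete. In the worst case, optimal separators have modal depth and DAG-size $2^{2^{\Theta(n)}}$ and size $2^{2^{2^{\Theta(n)}}}$.
\end{enumerate}
DAGs meeting these bounds can be computed in exponential and doubly exponential time, respectively, also for a prescribed signature.
\end{thm}

\begin{proof}
All upper bounds follow from Proposition~\ref{prop:depth} and Theorem~\ref{thm:construction}. For hardness in (1), note that a formula is separable from itself iff it is unsatisfiable. Hardness in (2) follows, by conjoining $\theta_3$, from the \TwoExp-hardness of $\ML$-separability of $\muML$-formulae over $\TT^3$~\cite[Section~6]{JK}. For the lower bounds on separators, take $\varphi_k,\neg\varphi_k$ from Theorem~\ref{thm:lower-binary} in (1), and $\varphi\wedge\theta_3,\varphi'\wedge\theta_3$ from Theorem~\ref{thm:lower-ternary} with $d=3$ in (2).
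\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:gap}
The \TwoExp{} upper bound for unary grades in~\cite[Section~7.2]{JK} is derived from the claim that joint $\sim^m_\Pi$-consistency is always witnessed by trees of outdegree at most $g\cdot(|\varphi|+|\varphi'|)$, where $g$ is the largest grade. Exponential outdegree can in fact be necessary. With $B=\Diamond^*q$, consider the formulae
\[
\varphi=\Box^k\Diamond B\wedge\bigwedge_{j<k}\Box^j\big(\Diamond\Box^{k-j}(B\to b_j)\wedge\Diamond\Box^{k-j}(B\to\neg b_j)\big),\qquad
\varphi'=\bigwedge_{j<k}\Box^j\neg\Diamond_{\geq2}\top
\]
of size $O(k^2)$. They are jointly $\sim^m_\Pi$-consistent for all $m$. To see this, take a full binary tree of depth $k$ and a path of length $k$. Give each point of depth $k$ one child for each valuation of the $b_j$, followed by an infinite path. In the first tree, put $q$ at a depth greater than $m$ below each child whose valuation is the address of its parent.

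Every model of $\varphi$ realizes all $2^k$ valuations at depth $k+1$, whereas a model of $\varphi'$ has at most one point of depth $k$. In a witness for $m>k$, that point has at least $2^k$ children. The complexity bound stated in~\cite{JK} is nevertheless correct, by Proposition~\ref{prop:depth}, which does not restrict the outdegree.
\end{rem}

\section{Final Discussion}\label{sec:final}

In all four settings of Table~\ref{tab:main}, the worst-case DAG-size of separators is polynomially related to their worst-case modal depth, and writing them out costs one more exponential. We close with a consequence for formulae without fixpoints and with some questions.

\subsection{Craig Interpolants}

A Craig interpolant for $\varphi\models\chi$ is a separator of $\varphi,\neg\chi$ over their common signature. Its existence for $\ML$ over $\TT^d$, $d\geq3$, is \textsc{coNExpTime}-complete~\cite{JK}. Still, deterministic exponential time suffices to write down a formula that is an interpolant if there is any.

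\begin{cor}
Let $\varphi,\varphi'\in\grML$ be $\LL_\sigma$-separable over all models or over $\TT^d$, where $\LL\in\{\ML,\grML\}$. Then an $\LL_\sigma$-separator over that class, of DAG-size $2^{O(n)}$ and size $2^{O(n^3)}$, can be computed in exponential time.
\end{cor}

\begin{proof}
Suppose that models of $\varphi$ and $\varphi'$ in the class are $\approx^n$-related. Their $n$-prefixes are again such models, and they are $\approx^\ell$-related for all $\ell$. This contradicts separability. So Theorem~\ref{thm:construction} yields a separator with $m=n$.
\end{proof}

\subsection{Open Problems}

Our lower bounds on depth and DAG-size hold for any choice of Boolean connectives. Those on size rely on Khrapchenko's theorem, and we do not know whether they persist when $\leftrightarrow$ is a primitive connective. We also do not know whether the factor $n^2$ in the size bound of Theorem~\ref{thm:construction} can be replaced by $n$, which matters only for small depths. Finally, we have not treated nominals or converse modalities. For hybrid logics with the universal modality, the known bounds on the size of interpolants are still one exponential apart~\cite{JKW26}.

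\begin{thebibliography}{99}

\bibitem{AYZ} N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4):844--856, 1995.

\bibitem{AJMOW} A.~Artale, J.~C. Jung, A.~Mazzullo, A.~Ozaki, and F.~Wolter. Living without Beth and Craig: Definitions and interpolants in description and modal logics with nominals and role inclusions. \emph{ACM Trans. Comput. Log.}, 24(4), 2023.

\bibitem{BCV} M.~Benedikt, B.~ten Cate, and M.~Vanden Boom. Effective interpolation and preservation in guarded logics. \emph{ACM Trans. Comput. Log.}, 17(2), 2016.

\bibitem{BLMV} P.~A. Bonatti, C.~Lutz, A.~Murano, and M.~Y. Vardi. The complexity of enriched $\mu$-calculi. \emph{Log. Methods Comput. Sci.}, 4(3:11), 2008.

\bibitem{CKW} B.~ten Cate, L.~Kuijer, and F.~Wolter. The size of interpolants in modal logics. In \emph{Proc. LICS}, 2026. arXiv:2511.04577.

\bibitem{DFHI} H.~van Ditmarsch, J.~Fan, W.~van der Hoek, and P.~Iliev. Some exponential lower bounds on formula-size in modal logic. In \emph{Advances in Modal Logic 10}, pages 139--157, 2014.

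\bibitem{FKS} M.~L. Fredman, J.~Koml\'os, and E.~Szemer\'edi. Storing a sparse table with $O(1)$ worst case access time. \emph{J. ACM}, 31(3):538--544, 1984.

\bibitem{HS} D.~Hausmann and L.~Schr\"oder. Coalgebraic satisfiability checking for arithmetic $\mu$-calculi. \emph{Log. Methods Comput. Sci.}, 20(3:9), 2024.

\bibitem{JK} J.~C. Jung and J.~Ko{\l}odziejski. The complexity of defining and separating fixpoint formulae in modal logic. \emph{Log. Methods Comput. Sci.}, 22(3:6), 2026. arXiv:2509.24583.

\bibitem{JKW25} J.~C. Jung, J.~Ko{\l}odziejski, and F.~Wolter. Computation of interpolants for description logic concepts in hard cases. arXiv:2507.15689, 2025.

\bibitem{JKW26} J.~C. Jung, J.~Ko{\l}odziejski, and F.~Wolter. Computation and size of interpolants for hybrid modal logics. In \emph{Proc. LICS}, 2026. arXiv:2602.15821.

\bibitem{Khr} V.~M. Khrapchenko. Complexity of the realization of a linear function in the class of $\Pi$-circuits. \emph{Math. Notes}, 9(1):21--23, 1971.

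\bibitem{KTWZ} L.~Kuijer, T.~Tan, F.~Wolter, and M.~Zakharyaschev. Separation and definability in fragments of two-variable first-order logic with counting. arXiv:2504.20491, 2025.

\bibitem{KSV} O.~Kupferman, U.~Sattler, and M.~Y. Vardi. The complexity of the graded $\mu$-calculus. In \emph{Proc. CADE}, pages 423--437, 2002.

\bibitem{Otto} M.~Otto. Eliminating recursion in the $\mu$-calculus. In \emph{Proc. STACS}, pages 531--540, 1999.

\end{thebibliography}

\end{document}
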